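\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}[Proposition]{Remark}

\newcommand{\Hyp}{{\mathbb H}^{2}}
\newcommand{\cH}{{\mathcal H}}

\begin{document}
\title[Helicity and the Ma\~n\'e critical value: a short proof]{Helicity and the Ma\~n\'e critical value:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Paternain's theorem comparing the helicity of a magnetic flow on a closed surface of genus $\geq 2$ with the Ma\~n\'e critical value, including the case of equality.
\end{abstract}

\maketitle

\section{Results}
Suppose that $F$ is a vector field on a closed 3-manifold $N$, oriented by a volume form $\Omega$, and that $i_{F}\Omega=d\tau$ for some 1-form $\tau$. The number
\[\cH(F):=\int_{N}\tau(F)\,\Omega\]
is the same for all such $\tau$ and is called the {\it helicity} of $F$; see \cite{AK} for background.

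This note concerns the helicity of magnetic flows. Throughout, $(M,g)$ is a closed oriented Riemannian surface with Euler characteristic $\chi<0$, area form $\mu_g$ and area $A$. We fix a smooth 2-form $\sigma=f\mu_g$ and write $[\sigma]:=\int_M\sigma$. The unit circle bundle $SM$ carries the geodesic vector field $X$, the generator $V$ of the rotations of the fibres, the contact form $\alpha$ and the volume form $\Omega=\alpha\wedge d\alpha$. The {\it magnetic flow} of intensity $s>0$ is generated by $F_s:=X+sfV$, and
\begin{equation}
\cH(F_s)=2\pi A+s^{2}[\sigma]^{2}/\chi
\label{hel}
\end{equation}
(the computation is recalled in Section \ref{proofs}). When $[\sigma]\neq0$, the helicity therefore changes sign at
\[s_h:=\frac{\sqrt{-2\pi\chi A}}{|[\sigma]|}.\]

A second distinguished intensity comes from the universal covering $p:\tilde M\to M$. The {\it Ma\~n\'e critical value} is
\[c:=\inf_{d\theta=p^*\sigma}\ \sup_{x\in\tilde M}\ \frac12|\theta_x|^2,\]
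where 1-forms are measured with the lift of $g$. We put $s_c:=1/\sqrt{2c}$. For the dynamical and symplectic meaning of $c$, see \cite{BP,CFP,P1}. The two intensities were compared by Paternain \cite{P2}, whose result was later applied to Zoll magnetic systems by Asselle and Lange \cite{AL}.

\medskip

\noindent{\bf Theorem} (Paternain){\bf .} {\it Assume $[\sigma]\neq0$. Then $s_c\leq s_h$. Equality holds precisely when the Gaussian curvature of $g$ and the function $f$ are both constant.}

\medskip

The proof in \cite{P2}, which is the only one we know of, has two stages. The first is a lower bound for $c$ due to Burns and Paternain \cite[Theorem B]{BP} and based on an idea of Katok \cite{K}. In \cite{P2} it is derived from the description of $c$ by the action of closed curves and from the unique ergodicity of the horocycle flow \cite{F}. The second stage shows that $f$ is constant when $s_c=s_h$. It expands a Radon transform over hyperbolic disks in eigenfunctions of the Laplacian, computes the multipliers by Selberg's method, and estimates the resulting oscillatory integrals.

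Here both stages are replaced by one inequality. If $\rho^2g$ is the metric of curvature $-1$ conformal to $g$, then
\[\int_M\varphi\,\sigma\leq\sqrt{2c}\int_M\sqrt{\rho^2\varphi^2+|d\varphi|^2}\;\mu_g\qquad\text{for all }\varphi\in C^\infty(M).\]
The choice $\varphi=1$ gives $s_c\leq s_h$. If $s_c=s_h$, then $\rho$ is constant and $\varphi=1$ is an extremal, whose Euler--Lagrange equation reads $f=\sqrt{2c}\,\rho$. Once the hyperbolic metric is at hand, the inequality follows from the definition of $c$ by Stokes, Fubini and Cauchy--Schwarz. No ergodic theory, spectral theory or action functional is needed.

The tools have been used before. Passing to the conformal hyperbolic metric is Katok's idea, as in \cite{BP,P2}. In place of the disks of \cite{P2} we use radial weights that decay slightly faster than area grows, a device familiar from Brooks \cite{B} and from Besson, Courtois and Gallot \cite{BCG}. The centre of the weight is averaged out by the usual unfolding argument, also known as mass transport (cf. \cite{BS}), and a cross term cancels as in the IMS localisation formula \cite[Chapter 3]{CFKS}. What we add is the inequality with an arbitrary test function $\varphi$, which reduces rigidity to a first variation.

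\section{Proofs}
\label{proofs}

We first recall from \cite{P2} how (\ref{hel}) is obtained; this serves only to identify $s_h$. Let $\pi:SM\to M$ be the projection, $K$ the Gaussian curvature and $\psi$ the connection form, so that $\psi(X)=0$, $\psi(V)=1$ and $d\psi=-\pi^*(K\mu_g)$. One has $i_X\Omega=d\alpha$ and $i_V\Omega=-\pi^*\mu_g$. By Gauss--Bonnet, $\sigma=aK\mu_g+d\beta$ for $a=[\sigma]/(2\pi\chi)$ and some 1-form $\beta$. Hence $\tau=\alpha+s(a\psi-\pi^*\beta)$ is a primitive of $i_{F_s}\Omega=d\alpha-s\pi^*\sigma$, and
\[\tau(F_s)(x,v)=1+as^2f(x)-s\beta_x(v).\]
The last term has mean zero on each fibre, so integration over $SM$ gives (\ref{hel}).

\subsection{Ma\~n\'e's critical value and test functions}
By the uniformisation theorem there is a smooth function $\rho>0$ on $M$ such that $g_0:=\rho^2g$ has curvature $-1$. Its area form is $\rho^2\mu_g$, so Gauss--Bonnet gives
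\begin{equation}
\int_M\rho^2\,\mu_g=-2\pi\chi.
\label{gb}
\end{equation}
We write $(M,g_0)=\Hyp/\Gamma$ and use the same symbol for an object on $M$ and for its lift to $\Hyp$. The norm $|\cdot|$ always refers to $g$. Thus a covector of hyperbolic norm one has norm $\rho$. In particular, the form $\theta_0=dx_1/x_2$ on the upper half-plane satisfies
\begin{equation}
d\theta_0=\rho^2\mu_g,\qquad|\theta_0|=\rho.
\label{prim}
\end{equation}
Since $\sigma$ is a constant multiple of $\rho^2\mu_g$ plus a form that is exact on $M$, it follows that $c<\infty$.

\begin{Proposition}
Every smooth function $\varphi:M\to\mathbb R$ satisfies
\begin{equation}
\int_M\varphi f\,\mu_g\leq\sqrt{2c}\int_M\sqrt{\rho^2\varphi^2+|d\varphi|^2}\;\mu_g.
\label{key}
\end{equation}
\end{Proposition}

\begin{proof}
Fix $b>\sqrt{2c}$, a primitive $\theta$ of $\sigma$ on $\Hyp$ with $|\theta|\leq b$, and a number $q>1$. Let $r=r(x,z)$ be the hyperbolic distance and $dz$ the hyperbolic area measure. For each $z\in\Hyp$ define a smooth function and a 1-form of the variable $x$ by
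\[k_z(x):=\frac{q-1}{2\pi}\,(\cosh r)^{-q},\qquad\eta_z:=d\log k_z=-q\tanh r\;dr.\]
At each point $x$ we have
\begin{equation}
|\eta_z(x)|\leq q\rho(x),\qquad\int_{\Hyp}k_z(x)\,dz=1,\qquad\int_{\Hyp}\eta_z(x)\,k_z(x)\,dz=0.
\label{kernel}
\end{equation}
Indeed, $|dr|=\rho$ for $x\neq z$. In polar coordinates about $x$, the first integral is $(q-1)\int_0^\infty(\cosh r)^{-q}\sinh r\,dr=1$. The second, which takes values in $T_x^*\Hyp$, vanishes because rotating $z$ by a half-turn about $x$ preserves $k_z(x)$ and reverses $\eta_z(x)$.

By Cauchy--Schwarz and (\ref{kernel}), at each point $x$,
\begin{equation}
\begin{split}
\Big(\int_{\Hyp}|d\varphi+\varphi\eta_z|\,k_z\,dz\Big)^2
&\leq\int_{\Hyp}\big(|d\varphi|^2+2\varphi\langle d\varphi,\eta_z\rangle+\varphi^2|\eta_z|^2\big)\,k_z\,dz\\
&\leq|d\varphi|^2+q^2\rho^2\varphi^2.
\end{split}
\label{cs}
\end{equation}

Now fix $z$ and integrate the identity
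\[d(k_z\varphi\,\theta)=k_z\,(d\varphi+\varphi\eta_z)\wedge\theta+k_z\,\varphi f\,\mu_g\]
over the hyperbolic disk of radius $R$ about $z$. As $M$ is compact, the metrics $g$ and $g_0$ are uniformly equivalent, and $\varphi$, $d\varphi$ and $f$ are bounded. So both terms on the right are integrable over $\Hyp$, and the boundary term in Stokes' theorem is $O((\cosh R)^{-q}\sinh R)$, which tends to zero as $R\to\infty$. Since $|\theta|\leq b$, we conclude that the function
\[G(x,z):=\big(b\,|d\varphi+\varphi\eta_z|-\varphi f\big)(x)\;k_z(x)\]
satisfies $\int_{\Hyp}G(x,z)\,\mu_g(x)\geq0$ for every $z$.

Let $D\subset\Hyp$ be a fundamental polygon for $\Gamma$. The diagonal action of $\Gamma$ on $\Hyp\times\Hyp$ preserves $G$ and the measure $\mu_g(x)\,dz$, and both $\Hyp\times D$ and $D\times\Hyp$ are fundamental domains for it. The integrals of $G$ over these two sets are therefore equal; they converge absolutely because $|G(x,z)|$ is at most a constant times $k_z(x)$. Using (\ref{kernel}) and (\ref{cs}) in the last step, we get
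\begin{align*}
0\leq\int_D\Big(\int_{\Hyp}G(x,z)\,\mu_g(x)\Big)dz
&=\int_D\Big(\int_{\Hyp}G(x,z)\,dz\Big)\mu_g(x)\\
&\leq\int_M\Big(b\sqrt{q^2\rho^2\varphi^2+|d\varphi|^2}-\varphi f\Big)\mu_g.
\end{align*}
Letting $q\to1$ and $b\to\sqrt{2c}$ in the last integral gives (\ref{key}).
\end{proof}

\subsection{End of the proof of the Theorem}
Replacing $\sigma$ by $-\sigma$ changes neither $c$ nor $s_h$, so we may assume $[\sigma]>0$. From (\ref{key}) with $\varphi=1$, Cauchy--Schwarz and (\ref{gb}),
\begin{equation}
[\sigma]\leq\sqrt{2c}\int_M\rho\,\mu_g\leq\sqrt{2c}\,\sqrt{-2\pi\chi A}.
\label{chain}
\end{equation}
Hence $c>0$ and $s_c\leq s_h$.

Suppose that $s_c=s_h$, so that both inequalities in (\ref{chain}) are equalities. The second equality forces $\rho$ to be constant, and then $g$ has constant curvature $-\rho^2$. The first says that (\ref{key}) is an equality for $\varphi=1$. Thus, for any $u\in C^\infty(M)$, the function
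\[t\mapsto\int_M\Big(\sqrt{2c}\,\sqrt{\rho^2(1+tu)^2+t^2|du|^2}-(1+tu)f\Big)\mu_g\]
is non-negative and vanishes at $t=0$. It is smooth near $t=0$ because $\rho>0$, so its derivative there is zero:
\[\int_Mu\,(\sqrt{2c}\,\rho-f)\,\mu_g=0.\]
Since $u$ is arbitrary, $f=\sqrt{2c}\,\rho$, which is constant.

Conversely, suppose that $K$ and $f$ are constant. Then $K<0$ by Gauss--Bonnet, and we may take $\rho=\sqrt{-K}$. By (\ref{prim}), $f\rho^{-2}\theta_0$ is a primitive of $\sigma$ of norm $f/\rho$. Since $[\sigma]=fA$ and $-2\pi\chi=\rho^2A$, we obtain $\sqrt{2c}\leq f/\rho=1/s_h$. So $s_c\geq s_h$, and equality holds. \qed

\begin{Remark}{\rm
Up to the normalisation of $\rho$, the first inequality in (\ref{chain}) is the bound of Burns and Paternain \cite[Theorem B]{BP}. Other test functions give a quantitative form of the rigidity of $\sigma$. Put $Q(\varphi):=\int_M(\rho^2\varphi^2+|d\varphi|^2)\,\mu_g$. By (\ref{key}) and Cauchy--Schwarz, the functional $\varphi\mapsto\int_M\varphi\,\sigma$ has norm at most $\sqrt{2cA}$ with respect to $\sqrt Q$. If $u\not\equiv0$ is smooth and $\int_Mu\rho^2\mu_g=0$, then $u$ is $Q$-orthogonal to $1$. Since $Q(1)=-2\pi\chi$, Bessel's inequality yields
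\[\frac1{s_c^2}-\frac1{s_h^2}\geq\frac{1}{A\,Q(u)}\Big(\int_Mu\,\sigma\Big)^2.\]
}
\end{Remark}

\end{document}
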